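\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\rR}{\mathbb R}
\newcommand{\rT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\bar\rho}
\newcommand{\barm}{\bar m}
\newcommand{\baru}{\bar u}
\newcommand{\bmu}{\bar\mu}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\iT}{\int_{\rT^d}}

\title[A short proof of weak-strong stability for Euler-Korteweg]
{A short proof of weak-strong stability for the\\ Euler-Korteweg system with nonmonotone pressures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the weak-strong stability estimate of Giesselmann and Tzavaras
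for the Euler-Korteweg system with non-convex energy. The variation of the non-convex part of the relative
energy is bounded by a convex functional of the differences of the densities and of the momenta.
Since these differences obey a linear equation, the bound only has to be checked for smooth functions.
\end{abstract}

\maketitle

\section{Introduction}

The Euler-Korteweg system describes an inviscid, isothermal fluid whose energy depends on the density
gradient, and serves as a diffuse interface model for a liquid and its vapor. We refer to \cite{DS85} for its
thermodynamic basis and to \cite{BDD07} for the local theory of smooth solutions.
For a constant capillarity $\kappa>0$ the equations, posed on the flat torus $\rT^d$, are
\begin{equation}\label{eq:EK}
\begin{split}
\rho_t+\dv(\rho u)&=0,\\
(\rho u)_t+\dv(\rho u\otimes u)&=-\rho\nabla\big(h'(\rho)-\kappa\Delta\rho\big).
\end{split}
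\end{equation}
The unknowns are the density $\rho\ge0$ and the momentum $m=\rho u$. The energy density $h$ determines the
pressure $p(\rho)=\rho h'(\rho)-h(\rho)$, so that $p'(\rho)=\rho h''(\rho)$. To allow for two phases we take
\begin{equation}\label{eq:h}
h=h_\gamma+e,\qquad h_\gamma(\rho)=c\rho^\gamma,\quad c>0,\quad\gamma>1,\quad e\in C_c^\infty(0,\infty),
\end{equation}
with no restriction on the size of $e$. We extend $e$ by zero to $\rR$.

The relative entropy method of Dafermos and DiPerna \cite{Daf79,Dip79} led to weak-strong uniqueness for
Korteweg fluids with monotone pressure in \cite{DFM15,GLT}. When $h$ is not convex the relative energy need not
be positive. The remedy, used for pairs of strong solutions in \cite{Gie14,GLT}, is to discard the offending part
and to estimate its variation separately. Giesselmann and Tzavaras carried this out for weak solutions
\cite[Theorem 3.2]{GT}. Their result was extended to other Korteweg models in \cite{CG25}; for viscous fluids with
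nonmonotone pressure see also \cite{Fei19,CRW25}.

Our aim is a simpler proof of the theorem of \cite{GT}. We obtain the same estimate $\Phi(t)\le\exp(Ct)\Phi(0)$
for the convex part $\Phi$ of the relative energy, with $C$ independent of the weak solution, whose density may
vanish or be unbounded.

The difficulty lies in the remaining part $N=\int e(\rho|\brho)\,dx$, to which the classical chain rule does not apply.
In \cite{GT} an exact identity for $N$ is established first. It contains the product $e''(\rho)\nabla\rho\cdot m$.
To reach it, the solution is extended to negative times and mollified in space and time, and the product is shown to
converge by means of almost everywhere convergent subsequences and a dominated convergence theorem with varying
majorants. The flux term in the identity is then expanded into four products, which are estimated one by one.

We need no identity for $N$. The differences $\sigma=\rho-\brho$ and $j=m-\barm$ between the weak and the strong
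solution satisfy $\sigma_t+\dv j=0$, and we show that this alone implies
\begin{equation}\label{eq:intro}
|N(t)-N(0)|\le\int_0^t\!\!\iT\Big(\frac{|j|^2}{4(M+\sigma)}+C\big(\sigma^2+|\nabla\sigma|^2\big)\Big)\,dx\,ds,
\end{equation}
where $M\ge1+\sup\brho$ is a constant. For smooth functions this takes one application of Young's inequality.
The weight $M+\sigma$ is large enough for the right side to be controlled by $\Phi$, and it does not degenerate at vacuum.
It also makes the integrand a convex function of $(\sigma,\nabla\sigma,j)$ with constant coefficients.
Averaging in $x$ therefore cannot increase the right side, while the left side is continuous under $L^1$ convergence.
Thus the smooth case implies the general one, and no limit has to be taken in the flux term.

The splitting of the relative energy is the one in \cite{GT}, where Jensen's inequality for the kinetic energy also
appears, as the source of the majorants. That convolution preserves the continuity equation and lowers the kinetic
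action is familiar from optimal transport \cite[Section 8.1]{AGS}. What we add is the formulation \eqref{eq:intro},
which replaces both the limit argument and the term-by-term estimates.

The paper is organized as follows. Section \ref{sec:re} fixes the notions of solution and gives a brief derivation of
the relative energy inequality, which \cite{GT} quotes from \cite{GLT}. Section \ref{sec:ws} contains the proofs of
\eqref{eq:intro} and of the stability theorem.

\section{Relative Energy}\label{sec:re}

The total energy of a pair $(\rho,m)$ is
\[
E(t):=\iT\Big(\frac{|m|^2}{2\rho}+h(\rho)+\frac\kappa2|\nabla\rho|^2\Big)\,dx .
\]
Finite energy is understood to include $m=0$ a.e.\ on $\{\rho=0\}$. We set $u=0$ there and $u=m/\rho$ elsewhere.
The capillary force acts on a vector field $\varphi\in C^2(\rT^d,\rR^d)$ through
\begin{equation}\label{eq:B}
B(f,\varphi):=\kappa\iT\Big(\frac12|\nabla f|^2\dv\varphi+\nabla f\otimes\nabla f:\nabla\varphi
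+f\nabla f\cdot\nabla\dv\varphi\Big)\,dx .
\end{equation}
This is a continuous quadratic form in $f\in H^1(\rT^d)$, and integration by parts gives
\begin{equation}\label{eq:Bsmooth}
B(f,\varphi)=\kappa\iT\nabla f\cdot\nabla\dv(f\varphi)\,dx=\kappa\iT f\varphi\cdot\nabla\Delta f\,dx
\qquad\text{for }f\in C^3(\rT^d).
\end{equation}

\begin{definition}[Weak Solution]\label{def:weak}
Let $\rho\ge0$ and $m$ belong to $C([0,T);L^1(\rT^d))$ and satisfy
\begin{equation}\label{H}\tag{H}
\sup_{t\in[0,T)}E(t)<\infty .
\end{equation}
The pair $(\rho,m)$ is a weak solution of \eqref{eq:EK} if
\begin{align}
\iT\rho\psi\,dx\Big|_0^t&=\int_0^t\!\!\iT\big(\rho\psi_t+m\cdot\nabla\psi\big)\,dx\,ds,\label{eq:mass}\\
\iT m\cdot\varphi\,dx\Big|_0^t&=\int_0^t\Big[\iT\big(m\cdot\varphi_t+\rho u\otimes u:\nabla\varphi
+p(\rho)\dv\varphi\big)\,dx+B(\rho,\varphi)\Big]ds\label{eq:mom}
\end{align}
for all $t\in[0,T)$ and all $\psi,\varphi\in C^1([0,T)\times\rT^d)$ with $\nabla^2\varphi$ continuous.
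It is dissipative if $E(t)\le E(0)$ for a.e.\ $t$, and conservative if equality holds for a.e.\ $t$.
\end{definition}

Taking $\psi=1$ shows that mass is conserved. As $e$ is bounded, \eqref{H} then bounds $\rho(t)$ in $L^\gamma\cap H^1$
and $\rho|u|^2$ in $L^1$, uniformly in $t$. Every dissipative or conservative solution admitted in \cite{GT} is one in the
present sense: in the weak formulation used there, cut off the test functions in time, integrate the term
$\dv(\rho\nabla\rho)$ of the stress by parts, and approximate $\psi$ and $\varphi$ by smooth functions.

\begin{definition}[Strong Solution]
A strong solution is a pair $(\brho,\barm)=(\brho,\brho\baru)$ that solves \eqref{eq:EK} at every point and has the regularity
\[
\brho\in C^0([0,T);C^3)\cap C^1([0,T);C^1),\qquad \baru\in C^0([0,T);C^2)\cap C^1([0,T);C^0).
\]
\end{definition}

From now on we fix a strong solution and constants $\delta,M>0$ such that, on $[0,T)\times\rT^d$,
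\begin{equation}\label{eq:M}
\delta\le\brho\le M-1,\qquad |\nabla\brho|+|\baru|+|\nabla\baru|+|\nabla\dv\baru|\le M .
\end{equation}
As in \cite{GT}, the constant in the stability estimate depends on such bounds. If they blow up as $t\to T$, the results
apply on every shorter interval. The letter $C$ denotes constants depending only on $\delta$, $M$, $\kappa$, $h$ and the torus.
For instance, $|\brho_t|=|\dv(\brho\baru)|\le C$.

For a function $f$ of one variable let $f(a|b):=f(a)-f(b)-f'(b)(a-b)$. Given a weak solution, we write
\[
\sigma:=\rho-\brho,\qquad w:=u-\baru,
\]
and split the relative energy into
\[
\Phi(t):=\iT\Big(\frac12\rho|w|^2+h_\gamma(\rho|\brho)+\frac\kappa2|\nabla\sigma|^2\Big)\,dx,
\qquad N(t):=\iT e(\rho|\brho)\,dx .
\]
Finally, $f^n:=\eta_n*f$ denotes convolution, in $x$ only, with a smooth, non-negative approximate identity $\eta_n$ of
integral one.

The next lemma is the constant capillarity case of \cite[Theorem 3.2]{GLT}. Convexity of $h$ plays no role in it, and we
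include a proof only for completeness.

\begin{lemma}\label{lem:re}
A dissipative weak solution satisfies, for a.e.\ $t\in[0,T)$,
\begin{equation}\label{eq:re}
(\Phi+N)\Big|_0^t\le-\int_0^t\Big[\iT\big(\rho w\otimes w:\nabla\baru+p(\rho|\brho)\dv\baru\big)\,dx
+B(\sigma,\baru)\Big]ds .
\end{equation}
\end{lemma}

\begin{proof}
Put $\bmu:=h'(\brho)-\kappa\Delta\brho$. Expanding the squares gives $\Phi+N=E+I+J$, where
\[
I:=\iT\Big(\frac12\rho|\baru|^2-m\cdot\baru\Big)\,dx,\qquad
J:=\iT\Big(p(\brho)+\frac\kappa2|\nabla\brho|^2-\rho\bmu\Big)\,dx .
\]
We use $\psi=\frac12|\baru|^2$ and $\psi=\bmu$ in \eqref{eq:mass}, and $\varphi=\baru$ in \eqref{eq:mom}.
It follows that $I$ and $J$ are absolutely continuous, with
\begin{align*}
I'&=-\iT\Big(\rho w\cdot\big(\baru_t+(u\cdot\nabla)\baru\big)+p(\rho)\dv\baru\Big)\,dx-B(\rho,\baru),\\
J'&=-\iT\Big(\sigma h''(\brho)\brho_t+\kappa\nabla\sigma\cdot\nabla\brho_t+m\cdot\nabla\bmu\Big)\,dx .
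\end{align*}
(To justify the test function $\Delta\brho$, use $\Delta\brho^n$, write
$\int\rho\,\Delta\brho^n_t=-\int\nabla\rho\cdot\nabla\brho^n_t$, and note that $\Delta\brho^n$, $\nabla\Delta\brho^n$ and
$\nabla\brho^n_t$ converge uniformly on $[0,t]\times\rT^d$.)
Since $\baru_t+(u\cdot\nabla)\baru=(w\cdot\nabla)\baru-\nabla\bmu$ and $m-\rho w=\rho\baru$, the sum is
$I'+J'=-\int\rho w\otimes w:\nabla\baru\,dx-R_h-R_\kappa$, with
\begin{align*}
R_h&:=\iT\Big(p(\rho)\dv\baru+\rho\baru\cdot\nabla h'(\brho)+\sigma h''(\brho)\brho_t\Big)\,dx,\\
R_\kappa&:=B(\rho,\baru)+\kappa\iT\big(\nabla\sigma\cdot\nabla\brho_t-\rho\baru\cdot\nabla\Delta\brho\big)\,dx .
\end{align*}
Now insert $\brho_t=-\dv(\brho\baru)$. The last two terms in $R_h$ add up to
$\baru\cdot\nabla p(\brho)-\sigma p'(\brho)\dv\baru$, whence $R_h=\int p(\rho|\brho)\dv\baru\,dx$.
At a fixed time and for an arbitrary $\rho\in C^3(\rT^d)$, formula \eqref{eq:Bsmooth} gives
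\[
R_\kappa=\kappa\iT\big(\rho\baru\cdot\nabla\Delta\sigma-\brho\baru\cdot\nabla\Delta\sigma\big)\,dx=B(\sigma,\baru).
\]
By density, $R_\kappa=B(\sigma,\baru)$ for all $\rho\in H^1(\rT^d)$. Integrating in time and using $E(t)\le E(0)$, we
obtain \eqref{eq:re}.
\end{proof}

\section{Weak-strong stability for non-convex energies}\label{sec:ws}

We begin with \eqref{eq:intro}. In the following lemma $(\sigma,j)$ is an arbitrary solution of the continuity equation;
it need not come from a solution of \eqref{eq:EK}.

\begin{lemma}\label{lem:key}
Let $\sigma,j\in C([0,T);L^1(\rT^d))$ solve $\sigma_t+\dv j=0$ in the sense of \eqref{eq:mass}, with
$\sigma\in L^\infty(0,T;H^1(\rT^d))$ and $M+\sigma\ge1$. Then, for every $t\in[0,T)$,
\begin{equation}\label{eq:key}
\bigg|\iT e(\brho+\sigma|\brho)\,dx\Big|_0^t\bigg|
\le\int_0^t\!\!\iT\Big(\frac{|j|^2}{4(M+\sigma)}+C\big(\sigma^2+|\nabla\sigma|^2\big)\Big)\,dx\,ds .
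\end{equation}
\end{lemma}

\begin{proof}
We use Young's inequality in the form
\begin{equation}\label{eq:young}
\frac{|j|^2}{4(M+\sigma)}=\max_{\xi\in\rR^d}\big(j\cdot\xi-(M+\sigma)|\xi|^2\big).
\end{equation}
Suppose first that $\sigma$ is $C^1$ in $(t,x)$ and that $j$ is $C^1$ in $x$. With $g:=e'(\brho+\sigma)-e'(\brho)$, the chain
rule and an integration by parts give
\[
\frac{d}{dt}\iT e(\brho+\sigma|\brho)\,dx=\iT\Big(\brho_t\big(g-e''(\brho)\sigma\big)+j\cdot\nabla g\Big)\,dx .
\]
By Taylor's theorem $|g-e''(\brho)\sigma|\le C\sigma^2$. Hence \eqref{eq:key} follows from \eqref{eq:young} with
$\xi=\pm\nabla g$ and from
\[
(M+\sigma)|\nabla g|^2
=(M+\sigma)\Big|e''(\brho+\sigma)\nabla\sigma+\big(e''(\brho+\sigma)-e''(\brho)\big)\nabla\brho\Big|^2
\le C\big(|\nabla\sigma|^2+\sigma^2\big).
\]
The last inequality holds because $M+\sigma\le C$ wherever $e''(\brho+\sigma)\neq0$, and because
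$|e''(\brho+\sigma)-e''(\brho)|^2\le C\min(\sigma^2,|\sigma|)$, the function $e''$ being bounded and Lipschitz on $\rR$.

In the general case, the test function $\eta_n(x-\cdot)$ gives $\sigma^n(t)=\sigma^n(0)-\int_0^t\dv j^n\,ds$.
All spatial derivatives of $\sigma^n$ and $j^n$ are continuous in $(t,x)$, and $M+\sigma^n\ge1$, so the first case yields
\eqref{eq:key} for $(\sigma^n,j^n)$. By \eqref{eq:young}, the integrand on the right of \eqref{eq:key} is a convex function
of $(\sigma,\nabla\sigma,j)$, with no explicit dependence on $x$. By Jensen's inequality its integral for
$(\sigma^n,j^n)$ is at most its integral for $(\sigma,j)$. On the left we may let $n\to\infty$, since $e(\cdot\,|\brho)$ has
Lipschitz constant at most $2\|e'\|_\infty$ and $\sigma^n\to\sigma$ in $L^1(\rT^d)$ at the times $0$ and $t$.
\end{proof}

The stability theorem is stated under the alternative hypotheses of \cite{GT}:
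\begin{gather}
\gamma\ge2,\tag{A1}\label{a1}\\
1<\gamma<2\quad\text{and}\quad\iT\rho(0,x)\,dx=\iT\brho(0,x)\,dx.\tag{A2}\label{a2}
\end{gather}

\begin{theorem}[Giesselmann and Tzavaras]\label{thm:main}
Let $\kappa>0$ be constant and let $h$ be given by \eqref{eq:h}. Let $(\brho,\barm)$ be a strong solution of \eqref{eq:EK}
on $[0,T)\times\rT^d$ with the bounds \eqref{eq:M}, and let $(\rho,m)$ be a dissipative or conservative weak solution.
If \eqref{a1} or \eqref{a2} holds, then
\[
\Phi(t)=\iT\Big(\frac12\rho\Big|\frac m\rho-\frac\barm\brho\Big|^2+h_\gamma(\rho|\brho)
+\frac\kappa2|\nabla\rho-\nabla\brho|^2\Big)\,dx
\]
satisfies
\begin{equation}\label{eq:main}
\Phi(t)\le\exp(Ct)\,\Phi(0)\qquad\text{for a.e. }t\in[0,T),
\end{equation}
where $C$ depends only on $\delta$, $M$, $\kappa$, $h$ and the torus. In particular, for every $\gamma>1$, the two solutions
coincide if their initial data do.
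\end{theorem}

\begin{proof}
As in \cite{GT}, the hypotheses \eqref{a1} and \eqref{a2} serve only to ensure that
\begin{equation}\label{eq:L2}
\iT\sigma^2\,dx\le C\Phi .
\end{equation}
Under \eqref{a2}, $\sigma$ has mean zero at all times and \eqref{eq:L2} is Poincar\'e's inequality. Under \eqref{a1}, it
follows from $\brho+\theta\sigma\ge(1-\theta)\delta$ and Taylor's formula
\begin{equation}\label{eq:taylor}
h_\gamma(\rho|\brho)=c\gamma(\gamma-1)\,\sigma^2\int_0^1(1-\theta)(\brho+\theta\sigma)^{\gamma-2}\,d\theta .
\end{equation}

The function $p-(\gamma-1)h_\gamma=\rho e'-e$ is smooth with compact support, so
$|p(\rho|\brho)|\le(\gamma-1)h_\gamma(\rho|\brho)+C\sigma^2$. Moreover $|B(\sigma,\baru)|\le C\|\sigma\|_{H^1}^2$.
Hence Lemma \ref{lem:re} and \eqref{eq:L2} give
\begin{equation}\label{eq:sum}
(\Phi+N)\Big|_0^t\le C\int_0^t\Phi\,ds\qquad\text{for a.e. }t.
\end{equation}

Next we apply Lemma \ref{lem:key} to $\sigma=\rho-\brho$ and $j=m-\barm=\rho w+\sigma\baru$. Since $M+\sigma\ge1+\rho$,
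\begin{equation}\label{eq:flux}
\frac{|j|^2}{4(M+\sigma)}\le\frac12\rho|w|^2+\frac12|\baru|^2\sigma^2 ,
\end{equation}
and therefore $|N(t)-N(0)|\le C\int_0^t\Phi\,ds$, again by \eqref{eq:L2}. Together with \eqref{eq:sum} this yields
$\Phi(t)\le\Phi(0)+C\int_0^t\Phi\,ds$ for a.e.\ $t$. The function $\Phi$ is bounded by \eqref{H}, and Gronwall's lemma
gives \eqref{eq:main}.
\end{proof}

\begin{remark}[Unequal masses]
For $1<\gamma<2$ the equality of the masses can be dropped if $C$ is allowed to depend on $K=\int\rho\,dx$.
Indeed, \eqref{eq:taylor} gives $\sigma^2\le C(M+\rho)h_\gamma(\rho|\brho)$, so that $\|\sigma\|_{L^1}^2\le C(1+K)\Phi$ by the
Cauchy-Schwarz inequality. Poincar\'e's inequality then yields \eqref{eq:L2} with the constant $C(1+K)$.
\end{remark}

\begin{remark}[Large friction]
Lemma \ref{lem:key} also controls $N$ in the large friction limit of \cite[Section 4]{GT}. In that scaling
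$j=(m-\barm)/\eps$ and $\baru=\mathcal O(\eps)$, so the bound in \eqref{eq:flux} becomes
$\frac1{2\eps^2}\rho|w|^2+C\sigma^2$. The first term is half of the dissipation provided by the friction.
\end{remark}

\end{document}
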